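# A polynomial time approximation scheme for the expected completion time of PERT networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial time approximation scheme (PTAS) for the expected length of the longest path in a directed acyclic graph with independent random edge lengths. The graph is arbitrary. The lengths may have any nonnegative log-concave distributions, or any finite distributions whose largest value has probability bounded below. Exact computation is #P-hard, and earlier deterministic schemes required the graph to be series-parallel or of bounded treewidth.

The result yields estimates for the probability that a project meets a deadline. For arbitrary distributions, our algorithm is accurate up to a small change in the exponents of the tail probabilities. The analysis rests on two elementary comparison inequalities.

## 1. Introduction

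A *PERT network* is a directed acyclic graph with a source $s$ and a sink $t$, in which every vertex lies on an $s$–$t$ path. The edges have independent nonnegative random lengths $X_e$, and the *completion time* $T$ is the length of a longest $s$–$t$ path. Estimating $\mathbb ET$ has been a basic task in project scheduling since Malcolm et al. (1959). The same random variable is the delay of a circuit in statistical timing analysis, and the passage time in last passage percolation.

Fulkerson (1962), Kleindorfer (1971), Dodin (1985) and many others gave computable bounds; see the survey of Möhring (2001). These bounds carry no $(1+\varepsilon)$ guarantee. Computing $\mathbb ET$ exactly is #P-hard already for two-point lengths [Hagstrom (1988)]. Computing the distribution function of $T$ is #P-hard for identically distributed uniform or exponential lengths [Ando (2026)].

Deterministic approximation schemes for the distribution function are known on special graphs. Cohen, Shimony and Weiss (2015) treat series-parallel networks, and Ando (2019) treats uniform lengths on networks of bounded treewidth. For general graphs the following question has remained open.

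**Question 1.1.** Can $\mathbb ET$ be approximated within a factor $1+\varepsilon$ in deterministic polynomial time, for every fixed $\varepsilon>0$?

With randomness one can simulate the network [Van Slyke (1963)], at the price of a fresh sample for every edge. We know of no earlier deterministic scheme even when all lengths are fair coin flips, or all are standard exponentials. We answer the question positively for the following class of distributions.

**Definition 1.2.** Let $K\ge1$. A nonnegative random variable with tail $G(x)=\Pr[X\ge x]$ is *$K$-regular* if
$$G(\alpha x)\ge K^{-1}G(x)^{\alpha^{1/K}}\qquad\text{for all }x>0,\ 0<\alpha<1 .$$

For $K=1$ these are the distributions with increasing failure rate average [Barlow and Proschan (1975)]. They include all log-concave distributions on $[0,\infty)$, such as the uniform, triangular, exponential, Erlang and truncated normal ones, and beta distributions with parameters at least $1$. A finite distribution is $K$-regular whenever its largest value has probability at least $1/K$.

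Distributions are given as finite lists of rational values and probabilities. We also allow continuous distributions that can be discretized in the following sense. Given $\eta>0$ and $y\in(0,\infty]$, one can compute a finite distribution that is stochastically dominated by $\min(X_e,y)$ and has at least $1-\eta$ times its mean, in time polynomial in $1/\eta$ and the input size. For the usual parametric families, rounding down to a grid does this.

**Theorem 1.3.** For every $\varepsilon>0$ and $K\ge1$, there is a deterministic polynomial time algorithm that, given a PERT network with $K$-regular lengths, computes a number $Z$ with $(1-\varepsilon)\mathbb ET\le Z\le\mathbb ET$.

We derive this from a statement about all distributions. Let $T^{(\delta)}$ be the completion time when every tail $G_e$ is replaced by $G_e^{1+\delta}$.

**Theorem 1.4.** For every $\delta>0$, there is a deterministic polynomial time algorithm that, given any PERT network, computes a number $Z$ with
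$$\mathbb ET^{(\delta)}-\delta\,\mathbb ET\le Z\le \mathbb ET .$$

We do not obtain a PTAS for unrestricted distributions, such as Pareto lengths; that case of Question 1.1 remains open. The running times have large constants and exponents, which we have not optimized.

Several of our tools have precedents. Meka (2015) used comparison inequalities to reduce the expected maximum of an explicitly listed Gaussian process to $O(\log n)$ random bits, which are then enumerated. Here there are exponentially many paths, and the reduction has to be carried out in pieces. Hashing the variables follows color-coding [Alon, Yuster and Zwick (1995)] and deterministic DNF counting [Luby and Veličković (1996); Gopalan, Meka and Reingold (2013)]. Controlling a passage time by a union bound over ways of cutting the path is familiar from first passage percolation [Alexander (1993)].

### 1.1. Application to deadline probabilities

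In scheduling and circuit design, one often wants the probability of finishing by a given time. Theorem 1.3 estimates it, provided the deadline may move slightly.

**Corollary 1.5.** For every $\varepsilon\in(0,1)$ and $K\ge1$, there is a deterministic polynomial time algorithm that, given a PERT network with $K$-regular lengths and $x>0$, computes $P$ with
$$\Pr[T\le x]-\varepsilon\le P\le\Pr[T\le(1+\varepsilon)x]+\varepsilon .$$

This guarantee is weaker than the relative error obtained by Ando (2019), but it holds on every graph.

## 2. Outline of algorithm

Logarithms are to base $2$. Fix $\varepsilon\le1/16$ with $1/\varepsilon$ a power of two. A *standard network* has at most $n$ vertices and at most $n$ edges, possibly parallel. Some edges always have length $0$. Each edge $e$ in the set $E$ of remaining edges has

- a *value* $a_e\in[1/n,1]$, and
- a *cost* $h_e$, which is a power of two in $[\log(1/\varepsilon),\log n]$.

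The edge is *open* with probability $p_e=2^{-h_e}$. Its length is $a_e$ if it is open and $0$ otherwise. Let $M$ be the expected completion time, and let $M^-$ be the same quantity with each $p_e$ replaced by $p_e\exp(-2\varepsilon h_e)$.

**Theorem 2.1.** For fixed $\varepsilon$, a deterministic polynomial time algorithm computes, for every standard network, a number $Z$ with $M^--8\varepsilon M-2\varepsilon\le Z\le M$.

Section 8 reduces Theorems 1.3 and 1.4 to this one. Until then, $O(\cdot)$ and $o(\cdot)$ refer to fixed $\varepsilon$ and $n\to\infty$. Since $n$ is only an upper bound, we assume it is large in terms of $\varepsilon$. We write
$$\ell=\log\log n,\qquad W=\lfloor(\log n)^{1/50}\rfloor,$$
and $a(S)=\sum_{e\in S}a_e$, with the same convention for other weights.

### 2.1. Reducing the randomness

Color the edges and toss one coin for each color, allowing a path to collect at most one edge of each successful color. Whatever the coloring, this can only lower the expected completion time. For a suitable pseudorandom coloring it lowers it very little, as long as the number of colors is large compared with the number of edges collected. In this way, $O(\log n)$ random bits suffice for a stretch of path whose open edges have total cost $O(\log n)$.

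### 2.2. Cutting the path

A longer path is cut into pieces, and the expected lengths of the pieces are added. This again gives a lower bound. The loss is that the cuts are fixed before the lengths are seen. Our second inequality bounds the loss per cut by about $\log n$ times the largest ratio $a_e/h_e$ among the edges not yet seen.

These ratios may vary widely. We therefore reveal the edges in stages, from large ratios to small, and cut again at each stage. Each piece remembers only $O(\log n)$ bits about earlier stages, so the whole process is a dynamic program of polynomial size.

## 3. Two comparison inequalities

A *ticket* is a subset of $E$. A list $\mathcal R$ of tickets *covers* $S\subseteq E$ if the edges of $S$ can be assigned to distinct members of $\mathcal R$ containing them. We write $+$ for concatenation of lists, and identify a set $X$ of open edges with the list of its singletons.

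For $v$ reachable from $u$, let $L_{uv}(\mathcal R)$ be the maximum of $a(S)$ over sets $S$ that are covered by $\mathcal R$ and lie on a common $u$–$v$ path. The completion time is $L_{st}(X)$.

The first inequality expresses Slepian's principle that correlation lowers an expected maximum.

**Lemma 3.1.** Let $\mathcal N$ contain each of the tickets $R_1,\dots,R_k$ independently, with probabilities $q_1,\dots,q_k$. Let $X$ contain each edge $e$ independently with probability at least $\min(1,\sum_{i:e\in R_i}q_i)$. Then, for every list $\mathcal R$,
$$\mathbb EL_{uv}(\mathcal R+\mathcal N)\le\mathbb EL_{uv}(\mathcal R+X).$$

*Proof.* One ticket at a time, replace $R_i$ by the singletons of its edges, each present independently with probability $q_i$. We may assume $R_i\neq\emptyset$. Condition on the list $\mathcal R'$ of all other tickets present. A ticket is used at most once, so $L_{uv}(\mathcal R'+R_i)=L_{uv}(\mathcal R'+\{e\})$ for some $e\in R_i$. That singleton is present with probability $q_i$, so the replacement does not decrease the expectation.

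At the end, the events that the various edges have a singleton are independent, with probabilities no larger than in $X$. Repeated singletons add nothing, and $L_{uv}$ is monotone. ∎

The second inequality is in the spirit of the infimum convolution inequalities of Maurey (1991).

**Lemma 3.2.** Suppose $0\le V(S\cup\{e\})-V(S)\le a_e$ for all $S$ and $e$, and let $\theta>0$. Let $X'$ and $X$ contain each edge $e$ independently with probabilities $q_e$ and $q_e\exp(-\theta a_e)$, respectively. Then
$$\mathbb E\exp(\theta V(X))\le\exp(\theta\,\mathbb EV(X')).$$

*Proof.* For a single edge with increment $x\in[0,a]$, the inequality $e^y-1\le ye^y$ gives
$$1+qe^{-\theta a}(e^{\theta x}-1)\le1+q\theta x\le e^{\theta qx}.$$
Apply this to the last edge, conditionally on the others. Averaging $V$ over that edge preserves the hypothesis, so induction completes the proof. ∎

## 4. Oblivious samplers

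A *$q$-sample* of a set contains each element independently with probability $q$. An *offset* is a function $c:2^E\to\mathbb R\cup\{-\infty\}$ that is nonincreasing under inclusion, with $c(\emptyset)$ finite. In our application, $c(S)$ is the most that a path through $S$ can collect from other edges.

Call $(k,q)$ *admissible* if $k\ge1$ and $1/q\ge2$ are integers, and either $k=1$ or $(2/q)^k\le W$. Put $D=k/(\varepsilon^3q)$, and let $\mathcal X$ be a family of colorings $E\to[D]$.

A *$(k,q)$-block* is a random pair $(\chi,Y)$. The coloring $\chi$ is uniform in $\mathcal X$. The set $Y$ is an independent $q$-sample of $[D]$, replaced by $\emptyset$ if it has more than $2k/\varepsilon^3$ elements. The block *accepts* $S$ if $|S|\le k$ and $\chi$ maps $S$ injectively into $Y$.

**Lemma 4.1.** For admissible $(k,q)$, a family $\mathcal X$ of size $(D\log n)^{O(1)}$ with the following property can be computed in time $\mathrm{poly}(n,1/q)$. For every offset $c$ and all weights $w_e\in[0,\bar w]$,
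$$\mathbb E\max_{S\text{ accepted}}[c(S)+w(S)]\ \ge\ \mathbb E\max_{S\subseteq X,\ |S|\le k}[c(S)+(1-3\varepsilon)w(S)]-\mathrm{err}.$$
Here $X$ is a $q$-sample of $E$. The error is $\mathrm{err}=0$ if $k=1$, and $\mathrm{err}=3\bar w/W^2$ otherwise.

We prove this in Section 5, and use these families from now on. There are at most $(2/q)^{2k/\varepsilon^3}$ possible sets $Y$, so a block is described by
$$O\big(\ell+k\log(2/q)\big)\text{ bits}.\tag{4.1}$$

The *$(g,k,q)$-sampler* on $A\subseteq E$ draws $g$ independent $(k,q)$-blocks $(\chi_i,Y_i)$. It outputs the list $\mathcal N$ of tickets $A\cap\chi_i^{-1}(y)$, for $i\le g$ and $y\in Y_i$. If $k=1$, the tickets of each block are merged into one ticket, possibly empty. We call $\varepsilon gk$ the *quota* of the sampler.

**Theorem 4.2.** Suppose $p=gq\le\varepsilon$, and let $X$ be a $p$-sample of $A$.

(i) For every list $\mathcal R$, we have $\mathbb EL_{uv}(\mathcal R+\mathcal N)\le\mathbb EL_{uv}(\mathcal R+X)$.

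(ii) Let $c$ be an offset that equals $-\infty$ on sets not contained in $A$, and let $w_e\in[0,\bar w]$. Then
$$\mathbb E\max_{S\text{ covered by }\mathcal N}[c(S)+w(S)]\ \ge\ \mathbb E\max_{S\subseteq X,\ |S|\le\varepsilon gk}[c(S)+(1-5\varepsilon)w(S)]-g\cdot\mathrm{err}.$$

*Proof.* For (i), condition on the colorings. Undoing the merging, and the discarding of large sets $Y_i$, can only increase $L_{uv}$. Each edge of $A$ then lies in $g$ color classes, and each class is present independently with probability $q$. Apply Lemma 3.1.

For (ii), let $X_1,\dots,X_g$ be independent $q$-samples of $A$. Their union $X^*$ is a sample of density in $[(1-\varepsilon)p,p]$, so we may construct it by thinning $X$. Give each $e\in X^*$ a uniformly random index among those $i$ with $e\in X_i$. Conditionally on $X$ and $X^*$, these indices are independent and uniform in $[g]$.

Let $S$ be a maximizer on the right, chosen as a function of $X$. Keep $e\in S$ if $e\in X^*$ and fewer than $k$ other edges of $S\cap X^*$ share its index. By Markov's inequality, each edge is lost with probability at most $2\varepsilon$. Deleting edges does not decrease $c$. Therefore the expectation on the right is at most
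$$\mathbb E\max\Big[c(S_1\cup\dots\cup S_g)+(1-3\varepsilon)\sum_iw(S_i)\Big],$$
where the maximum is over disjoint sets $S_i\subseteq X_i$ of size at most $k$.

Now, for $i=1,\dots,g$, replace the condition $S_i\subseteq X_i$ by acceptance by the $i$th block, and remove the factor $1-3\varepsilon$ from $w(S_i)$. With the other randomness fixed, maximizing over the other sets defines an offset as a function of $S_i$. By Lemma 4.1, each replacement loses at most $\mathrm{err}$. At the end, $S_1\cup\dots\cup S_g$ is covered by $\mathcal N$. ∎

## 5. Proof of Lemma 4.1

We use a standard hash family.

**Fact 5.1.** For every $D\ge2$, there is an explicit family of $(D\log n)^{O(1)}$ maps $E\to[D]$ in which any two edges collide with probability at most $2/D$.

To obtain it, reduce the index of an edge modulo a random one of the first $D\lceil\log n\rceil$ primes. Then apply a universal hash function of Carter and Wegman (1979).

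*Proof of Lemma 4.1 for $k=1$.* Take the family of Fact 5.1, and put $f(x)=1-(1-q)^x$. We claim that for every $A\subseteq E$,
$$\Pr[\chi(A)\cap Y\ne\emptyset]\ge(1-3\varepsilon)f(|A|).\tag{5.1}$$

Since $f(1/(\varepsilon q))\ge1-\varepsilon$, we may pass to a subset with $|A|\le1/(\varepsilon q)$ at the price of a factor $1-\varepsilon$. Counting collisions gives
$$\mathbb E|\chi(A)|\ge|A|-|A|^2/D\ge(1-\varepsilon^2)|A|.$$
By concavity, $\mathbb Ef(|\chi(A)|)\ge(1-\varepsilon^2)f(|A|)$. This bounds the probability in (5.1) before large sets $Y$ are discarded.

Given that $Y$ meets $\chi(A)$, its size is stochastically at most $1+\mathrm{Bin}(D,q)$. By Chebyshev's inequality it is then discarded with probability at most $\varepsilon$. This proves (5.1).

Let $\Gamma(e)=c(\{e\})+w_e-c(\emptyset)$, so that $\Gamma(e)\le w_e$. Apply (5.1) to the sets $\{e:\Gamma(e)>x\}$ and integrate over $x>0$. The left side of the lemma is then at least
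$$c(\emptyset)+(1-3\varepsilon)\,\mathbb E\max_{e\in X}\Gamma(e)_+,$$
where an empty maximum is $0$. Finally, $(1-3\varepsilon)\Gamma(e)_+\ge\Gamma(e)-3\varepsilon w_e$. ∎

For $k>1$ we have $(2/q)^k\le W$, and hence $2^k\le W$ and $D\le W^3$. We first show that few sets matter. This is a monotone form of decision list compression [Lovett, Wu and Zhang (2020)].

**Lemma 5.2.** Order the subsets of $E$ of size at most $k$ arbitrarily. For a $q$-sample $X$, let $S(X)$ be the first set contained in $X$. There is a family $\mathcal S$ of at most $W^8$ sets with $\Pr[S(X)\notin\mathcal S]\le W^{-3}$.

*Proof.* Write $X$ as the union of two independent $q'$-samples $X'$ and $X''$, where $q'\ge q/2$. Let $\pi(S)=\Pr[S(X)=S]$ and $\pi'(S)=\Pr[S(X')=S]$.

If $X\cup S$ contains no set preceding $S$, then neither $X'\cup S$ nor $X''\cup S$ does. Thus
$$\pi(S)\le q^{|S|}\big(\pi'(S)/q'^{|S|}\big)^2 .$$
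It follows that $\sum_S\sqrt{\pi(S)}\le(2/q)^k\le W$. Take $\mathcal S=\{S:\pi(S)\ge W^{-8}\}$. The other sets have total probability at most $W^{-4}\cdot W$. ∎

On a universe of size $U=W^{22}$, good colorings can be found by exhaustive search, as in Naor, Schulman and Srinivasan (1995).

**Lemma 5.3.** In time $n^{o(1)}$, one can find a list of $W^{18}$ maps $[U]\to[D]$ with the following property. Let $\mathcal F$ be any family of at most $W^9$ subsets of $[U]$, each of size at most $k$. The probability that $(\psi,Y)$ accepts some member of $\mathcal F$ changes by at most $W^{-3}$ when $\psi$ is drawn from the list instead of uniformly from all maps.

*Proof.* There are at most $\exp(W^{11})$ families. By Hoeffding's inequality, a random list fails for a given family with probability at most $2\exp(-2W^{12})$. So a good list exists. Enumerating all lists, families, maps and sets $Y$ takes time $2^{O(W^{41})}=n^{o(1)}$. ∎

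*Proof of Lemma 4.1 for $k>1$.* Let $\chi=\psi\circ\varphi$, where $\varphi:E\to[U]$ comes from Fact 5.1 and $\psi$ from Lemma 5.3. Order the sets of size at most $k$ by decreasing value of $c(S)+(1-3\varepsilon)w(S)$, and take $\mathcal S$ from Lemma 5.2.

Let $\mathcal S^\downarrow$ consist of all subsets of members of $\mathcal S$. It has at most $W^9$ members, and they involve a set $E_0$ of at most $W^9$ edges. Restrict the maximum on the left of the lemma to $\mathcal S^\downarrow$. Both maxima lie in $[c(\emptyset),c(\emptyset)+k\bar w]$, so an exceptional event of probability $\eta$ costs at most $\eta k\bar w$.

The map $\varphi$ is injective on $E_0$ except with probability $W^{-4}$. Fix such a $\varphi$. Apply Lemma 5.3 to the families
$$\{\varphi(S):S\in\mathcal S^\downarrow,\ c(S)+w(S)>x\}$$
and integrate over $x$. At a cost of $W^{-3}k\bar w$, we may therefore assume that $\chi$ is uniformly random on $E_0$.

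Put $\mu=k/\varepsilon^3$. With probability at least $1-\varepsilon$, we have $\big||Y|-\mu\big|\le\varepsilon\mu$. Given such a $Y$, the set $\tilde X=\{e\in E_0:\chi(e)\in Y\}$ is a sample of density at least $(1-\varepsilon)q$. The colors of its edges are independent and uniform in $Y$. Take $X$ independent of $Y$, and couple it with $\tilde X$ so that each edge of $X\cap E_0$ lies in $\tilde X$ with conditional probability at least $1-\varepsilon$.

Suppose $S=S(X)\in\mathcal S$. Keep the edges of $S\cap\tilde X$ whose color is not repeated in $S\cap\tilde X$. The kept set is accepted. Given $X$, each edge of $S$ is lost with probability at most
$$\varepsilon+\varepsilon+\frac{k}{(1-\varepsilon)\mu}\le3\varepsilon .$$
If $S(X)\notin\mathcal S$, use the empty set. The total additive error is at most $(2W^{-3}+W^{-4})k\bar w\le3\bar w/W^2$. ∎

## 6. A dynamic program for standard networks

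We use the parameters
$$\beta=\frac{\varepsilon^3}{8},\quad\gamma=\frac{\varepsilon^2}{4},\quad\kappa=\frac{5\log n}{\varepsilon},\quad B=\frac{8\kappa}{\gamma},\quad R=\Big\lceil\log\frac{8\kappa}{\varepsilon}\Big\rceil,\quad Q=\lceil\log^3n\rceil .$$
Let $b$ be the power of two in $[4\ell/\beta,8\ell/\beta)$. Choose a power of two $r$, depending only on $\varepsilon$, with $8\log(4r/\varepsilon)/(\beta r)\le1/100$. Put $b_0=b/r$. Thus $B=O(\log n)$, the numbers $R,b,b_0$ are $\Theta(\ell)$, and
$$b_0\log(4r/\varepsilon)\le\ell/100.\tag{6.1}$$

**Classes and types.** Put $\lambda_j=2^{-j}$. An edge has *class* $j$ if $\lambda_j/2<a_e/h_e\le\lambda_j$. All classes lie between $0$ and $J=\lceil2\log n\rceil$. The *type* of an edge is the pair consisting of its class and its cost. Each class has at most $\ell+1$ types. A type is *common* if its cost is at most $b_0$, and *rare* otherwise.

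For a common type $\tau$, let $d_\tau(v)$ be the largest number of edges of type $\tau$ on an $s$–$v$ path. The *level* of an edge of type $\tau$ with tail $x$ is $d_\tau(x)$. Along any path, $d_\tau$ is nondecreasing and the levels of the edges of type $\tau$ strictly increase.

Let $P_\tau(v)=\lfloor d_\tau(v)/Q\rfloor$. The *period* of $v$ is the interval of integers $[QP_\tau(v),\,Q(P_\tau(v)+1))$.

**Single tickets and bins.** We run the sampler in two ways on a type of cost $h$.

- For a rare type and an integer $1\le k\le B$, run the $(g,1,2^{-h}/g)$-sampler with $g=k/\varepsilon$ on all edges of the type. Its quota is $k$. We call its $g$ outputs *single tickets*.
- For a common type and an interval $I$, run the $(g,b_0/h,2^{-h}/g)$-sampler with $g=r/\varepsilon$ on the edges of the type with level in $I$. These parameters are admissible by (6.1), and the quota is $b/h$. We call its output, a list of $O(\ell)$ tickets, a *bin*. A bin from which tickets have been deleted is still called a bin.

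For a list $\mathcal R$ of single tickets and bins, with $\nu_\tau$ bins of type $\tau$, define its *size* by
$$|\mathcal R|=\sum_{\text{single tickets}}h\ +\ b\sum_\tau(\nu_\tau-1)_+ .$$
A *part* of $\mathcal R$ is obtained by deleting single tickets, bins, or tickets within bins. Parts are *disjoint* if no ticket of the list is kept in two of them.

**States.** A *state of stage $j$*, for $0\le j\le J+1$, is a triple $(u,v,\mathcal R)$ in which $v\ne u$ is reachable from $u$ and:

1. all members of $\mathcal R$ have classes in $[j-R,j-1]$;
2. for each common type, the intervals of its bins are disjoint and lie in the period of $u$;
3. $|\mathcal R|\le B$.

By (4.1), a single ticket of cost $h$ is described by $O(h)$ bits. Given $u$, a bin is described by $O(\ell)$ bits. A state has at most $B/b_0$ single tickets and at most $B/b+R(\ell+1)$ bins. Hence it has $O(\log n)$ tickets and is described by $O(\log n)$ bits.

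**Moves.** A *schedule* $\Sigma$ at vertex $u$ and stage $j\le J$ consists of

- a quota $k_\tau\ge0$ for each rare type of class $j$, and
- a partition of the period of $u$ into $\nu_\tau\ge1$ intervals, for each common type of class $j$.

Running the corresponding samplers independently, one for each positive quota and one for each interval, gives a random list $\mathcal N$. Its size is always
$$|\Sigma|:=\sum_{\tau\text{ rare}}k_\tau h_\tau/\varepsilon+b\sum_{\tau\text{ common}}(\nu_\tau-1).$$

A *move* $(u,v,\mathcal R,\Sigma)$ is a state of stage $j$ with no member of class $j-R$, together with a schedule at $u$ such that $|\mathcal R|+|\Sigma|\le B$. Then $(u,v,\mathcal R+\mathcal N)$ is always a state of stage $j+1$.

**The recursion.** Define $Z_j(u,v,\mathcal R)$ to be the largest of $0$ and the following numbers:

(a) $a_e$, for an edge $e$ from $u$ to $v$ that lies in a ticket of $\mathcal R$;

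(b) $Z_j(u,w,\mathcal R_1)+Z_j(w,v,\mathcal R_2)$, for two states in which $\mathcal R_1,\mathcal R_2$ are disjoint parts of $\mathcal R$;

(c) $\mathbb EZ_{j+1}(u,v,\mathcal R'+\mathcal N)$, for a move $(u,v,\mathcal R',\Sigma)$ in which $\mathcal R'$ is a part of $\mathcal R$.

The algorithm outputs $Z_0(s,t,\emptyset)$. There are polynomially many states, parts, moves and outcomes of $\mathcal N$. So the table can be filled in polynomial time, in order of decreasing $j$ and then of increasing distance between $u$ and $v$ in a topological order.

To keep numbers short, round the expectations in (c) down to multiples of $n^{-3}$. By induction in the same order, this lowers the output by at most $(J+1)n\cdot n^{-3}\le\varepsilon$. We analyze the unrounded recursion.

**Lemma 6.1.** We have $Z_j(u,v,\mathcal R)\le\mathbb EL_{uv}(\mathcal R+X)$, where $X$ is the set of open edges of class at least $j$.

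*Proof.* Use induction in the order just described. Rule (a) is immediate. For (b), a $u$–$w$ path and a $w$–$v$ path are edge-disjoint and concatenate to a $u$–$v$ path. For (c), apply Theorem 4.2(i) to each sampler in turn; their edge sets are disjoint and have class $j$. ∎

For the lower bound, put $\theta_j=\varepsilon/\lambda_j$. Let $X_j$ contain each edge $e$ of class $i\ge j$ independently with probability
$$p_e\exp\big(-a_e(\theta_j+\dots+\theta_i)\big).$$
This is at least $p_e\exp(-2\varepsilon h_e)$. For a state of stage $j$, define
$$F_j(u,v,\mathcal R)=\mathbb E\max\big[(1-\varepsilon)a(S_{\rm old})+(1-7\varepsilon)a(S_{\rm new})\big].\tag{6.2}$$
The maximum is over sets $S_{\rm old}$ covered by $\mathcal R$ and $S_{\rm new}\subseteq X_j$ that lie on a common $u$–$v$ path. Also let
$$\Delta_j(u,v)=4\kappa\sum_{i\ge j}\ \sum_{\tau\text{ common, of class }i}\lambda_i\big(P_\tau(v)-P_\tau(u)\big).$$
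This quantity is nonnegative and additive along paths.

**Lemma 6.2.** For every state of stage $j$,
$$Z_j(u,v,\mathcal R)\ge F_j(u,v,\mathcal R)-\lambda_j(\gamma|\mathcal R|+\varepsilon)-\Delta_j(u,v).$$

We derive Theorem 2.1 now and prove the lemma in the next section.

*Proof of Theorem 2.1.* Lemma 6.1 gives $Z_0(s,t,\emptyset)\le M$. Lemma 6.2 gives
$$Z_0(s,t,\emptyset)\ge(1-7\varepsilon)M^--\varepsilon-\Delta_0(s,t).$$
For a common type $\tau$ of class $i$, some path has $d_\tau(t)$ edges of that type. Each has expected length at least $2^{-b_0}\lambda_i/2\ge\lambda_i/(2W)$. Hence $\lambda_iP_\tau(t)\le2WM/Q$. There are $O(\ell\log n)$ types, so
$$\Delta_0(s,t)=O(\ell W/\log n)\,M\le\varepsilon M.$$
Since $M^-\le M$ and rounding costs at most $\varepsilon$, the theorem follows. ∎

## 7. Proof of Lemma 6.2

Fix a state $\sigma=(u,v,\mathcal R)$ of stage $j$. Suppose $u=u_0,\dots,u_m=v$, and $\mathcal R_1,\dots,\mathcal R_m$ are disjoint parts of $\mathcal R$ such that each $(u_{i-1},u_i,\mathcal R_i)$ is a state. Any part of $\mathcal R$ forms a state with initial vertex $u$, so repeated use of rule (b) gives
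$$Z_j(\sigma)\ge\sum_iZ_j(u_{i-1},u_i,\mathcal R_i).\tag{7.1}$$

For $j=J+1$, cut an optimal path into single edges and give each edge its assigned ticket, if it has one. Then (7.1) and rule (a) give $Z_j(\sigma)\ge L_{uv}(\mathcal R)\ge F_j(\sigma)$.

Now let $j\le J$, and assume the lemma for stage $j+1$. A *plan* $\pi$ is a decomposition as in (7.1) in which each piece is either

- a *lone edge* from $u_{i-1}$ to $u_i$, with one ticket containing it, or
- a move $(u_{i-1},u_i,\mathcal R_i,\Sigma_i)$.

For a set $X$ of edges of class at least $j$, let $V_\pi(X)$ be the sum of the following contributions. A lone edge $e$ contributes $(1-\varepsilon)a_e$. A move contributes
$$\max\big[(1-\varepsilon)a(S_{\rm old})+(1-6\varepsilon)a(S_{\rm now})+(1-7\varepsilon)a(S_{\rm later})\big].$$
Here the three sets lie on a common $u_{i-1}$–$u_i$ path, $S_{\rm old}$ is covered by $\mathcal R_i$, and $S_{\rm later}\subseteq X$ has classes greater than $j$. The set $S_{\rm now}\subseteq X$ lies in the union of the edge sets of the samplers of $\Sigma_i$, and respects each sampler's quota.

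Define
$$\mathrm{fee}(\pi)=\Delta_{j+1}(u,v)-\varepsilon\sum_{\text{lone }e}a_e+\lambda_j\sum_{\text{moves}}\Big(\frac\gamma2|\mathcal R_i|+\gamma|\Sigma_i|+\frac{3\varepsilon}4\Big).$$

**Lemma 7.1.** For every plan $\pi$,
$$\mathbb E\exp\big(\theta_j[V_\pi(X_j)-\mathrm{fee}(\pi)]\big)\le\exp\big(\theta_jZ_j(\sigma)\big).$$

*Proof.* Let $X'$ consist of $X_{j+1}$ together with each edge $e$ of class $j$, taken independently with probability $p_e$. By acyclicity, an edge can contribute to at most one piece. Thus the increments of $V_\pi$ lie in $[0,a_e]$, and Lemma 3.2 applies to $X'$ and $X_j$. It remains to show that $\mathbb EV_\pi(X')-\mathrm{fee}(\pi)\le Z_j(\sigma)$.

Consider a move. Apply Theorem 4.2(ii) to each of its samplers in turn, with weights $(1-\varepsilon)a_e$. The offset $c(S)$ is the most that a path containing $S$ collects from edges outside that sampler's edge set.

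Rare types cause no additive error. Each bin causes an error of at most $\xi\lambda_j$, where $\xi=3rb_0/(\varepsilon W^2)$. There are at most $\ell+1+|\Sigma_i|$ bins. So the expected contribution of the move to $V_\pi(X')$ is at most
$$\mathbb EF_{j+1}(u_{i-1},u_i,\mathcal R_i+\mathcal N)+\xi\lambda_j(\ell+1+|\Sigma_i|).$$

For large $n$ we have $\xi\le\gamma/2$ and $\xi(\ell+1)\le\varepsilon/4$. By the induction hypothesis and rule (c), the last display is at most
$$Z_j(u_{i-1},u_i,\mathcal R_i)+\Delta_{j+1}(u_{i-1},u_i)+\lambda_j\Big(\frac\gamma2|\mathcal R_i|+\gamma|\Sigma_i|+\frac{3\varepsilon}4\Big).$$
For a lone edge, rule (a) gives $Z_j\ge a_e$. Sum over the pieces and use (7.1). ∎

We use two kinds of plans, treated as formally distinct.

- A *trivial* plan is one move whose list is $\mathcal R$ with the members of class $j-R$ removed. Set $\mathrm{len}(\pi)=\beta|\Sigma_1|$.
- In a *tidy* plan, each $\mathcal R_i$ contains, for each type, at most two bins that have lost tickets relative to $\mathcal R$. If the plan has $m$ pieces, set $\mathrm{len}(\pi)=4m\ln n+\beta\sum_{\text{moves}}|\Sigma_i|$.

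**Lemma 7.2.** The sum of $\exp(-\mathrm{len}(\pi))$ over all trivial and tidy plans is at most $1+o(1)$, uniformly in $\sigma$.

*Proof.* At any vertex, the sum over schedules satisfies
$$\sum_\Sigma e^{-\beta|\Sigma|}\le(1-e^{-\beta b_0})^{-(\ell+1)}(1+e^{-\beta b})^{Q(\ell+1)}=1+o(1).$$
Here we used $\beta b_0=\Omega(\ell)$, $\beta b\ge4\ell$ and $Q\le2\cdot2^{3\ell}$. This bounds the contribution of trivial plans.

In a tidy plan, the list $\mathcal R_i$ is specified by one bit for each single ticket and each bin, and $O(\ell)$ further bits for each of $R(\ell+1)$ types. This is $O(B/\ell+\ell^3)=o(\log n)$ bits. Including its last vertex or its lone edge, a piece therefore has at most $n^2$ possibilities apart from its schedule. Tidy plans contribute at most $\sum_{m\ge1}(2n^2\cdot n^{-4})^m=o(1)$. ∎

Let $\Phi(X)$ denote the maximum in (6.2) when $X_j=X$.

**Lemma 7.3.** For every $X$, some trivial or tidy plan $\pi$ satisfies
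$$V_\pi(X)-\mathrm{fee}(\pi)-\frac{\mathrm{len}(\pi)}{\theta_j}\ \ge\ \Phi(X)-\lambda_j\Big(\gamma|\mathcal R|+\frac{3\varepsilon}4\Big)-\Delta_j(u,v).$$

*Proof.* Fix an optimal path, optimal sets $S_{\rm old}$ and $S_{\rm new}$, and an assignment of tickets to $S_{\rm old}$. Let $S_{\rm now}$ be the set of edges of class $j$ in $S_{\rm new}$, and let $H=h(S_{\rm now})$. Then
$$a(S_{\rm now})\ge\lambda_jH/2.\tag{7.2}$$
Let $m_1$ be the number of edges of class $j-R$ in $S_{\rm old}$. Let $m_2=\sum_\tau(P_\tau(v)-P_\tau(u))$, where the sum is over common types of class $j$.

*Fitting a schedule.* Consider a subpath on which the tails of all edges have the same periods as its first vertex, for every common type of class $j$. Let $S'$ be the part of $S_{\rm now}$ on this subpath. For each rare type, take as quota the number of its edges in $S'$. For each common type of cost $h$, split the edges of that type in $S'$ into consecutive groups of $b/h$, the last possibly smaller. Partition the period into one interval per group, or one interval if there are no such edges. Then $S'$ respects the resulting schedule, whose size is at most $h(S')/\varepsilon$.

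All plans below use such schedules and retain the chosen solution. They therefore satisfy
$$V_\pi(X)\ge\Phi(X)+\varepsilon a(S_{\rm now}),\qquad\sum_i|\Sigma_i|\le H/\varepsilon .\tag{7.3}$$
In particular, the terms of $\mathrm{fee}(\pi)+\mathrm{len}(\pi)/\theta_j$ involving $|\Sigma_i|$ total at most
$$\lambda_j\Big(\gamma+\frac\beta\varepsilon\Big)\frac H\varepsilon=\frac38\,\varepsilon\lambda_jH.\tag{7.4}$$

*Case 1: $m_1=m_2=0$ and $|\mathcal R|+H/\varepsilon\le B$.* Use the trivial plan with the schedule fitted to the whole path. The claim follows from (7.2)–(7.4).

*Case 2: otherwise.* Now
$$y:=\frac{|\mathcal R|+H/\varepsilon}{B}+m_1+m_2\ \ge\ 1 .$$
Make each of the $m_1$ edges a lone edge. Also cut the path at the head of every edge along which $P_\tau$ increases for some common type $\tau$ of class $j$.

Give the edges outside the lone edges a *load*, as follows:

- $h_e$, if $e$ uses a single ticket;
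- $b$, if $e$ is the first edge on the path to use its bin;
- $h_e/\varepsilon$, if $e\in S_{\rm now}$;
- $0$ otherwise.

Each load is at most $B/2$. The total load is at most $|\mathcal R|+bR(\ell+1)+H/\varepsilon$, and $bR(\ell+1)\le B/2$. Scan the path, and cut whenever the next edge would raise the load of the current piece above $B$. Each such cut closes a piece of load greater than $B/2$. The number of pieces is thus
$$m\le2+2y\le4y.$$

Give each lone edge its ticket. Give every other piece the single tickets it uses, and the whole of each bin that it alone uses. From a bin that it shares with another piece, give it just the tickets it uses.

Since levels increase along the path, the bins of a given type are used in consecutive runs. This has three consequences.

1. A piece shares at most its first and last bin of each type, so the plan is tidy.
2. Every bin of a piece, except its first of each type, is first used in that piece. Hence $|\mathcal R_i|+|\Sigma_i|$ is at most the load of the piece, which is at most $B$.
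3. For the same reason, $\sum_i|\mathcal R_i|\le|\mathcal R|$. Indeed, each bin is counted in at most one piece, and the first bin of each type on the whole path is never counted.

If a piece uses a bin of type $\tau$ at an edge with tail $x$, then $d_\tau(u)\le d_\tau(u_{i-1})\le d_\tau(x)$. So the bin lies in the period of $u_{i-1}$. The pieces are therefore valid lone edges and moves.

Since $3\varepsilon/4+4(\ln n)/\varepsilon\le\kappa$, we get from (7.4)
$$\mathrm{fee}(\pi)+\frac{\mathrm{len}(\pi)}{\theta_j}\le\Delta_{j+1}(u,v)-\varepsilon\sum_{\text{lone }e}a_e+\lambda_j\Big(\frac\gamma2|\mathcal R|+\frac38\varepsilon H+m\kappa\Big).$$
Moreover,
$$m\kappa\le4\kappa y=\frac\gamma2|\mathcal R|+\frac18\varepsilon H+4\kappa m_1+4\kappa m_2 .$$
Each lone edge has $\varepsilon a_e\ge\varepsilon2^{R-1}\lambda_j\ge4\kappa\lambda_j$, and $4\kappa\lambda_jm_2=\Delta_j(u,v)-\Delta_{j+1}(u,v)$. Therefore
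$$\mathrm{fee}(\pi)+\frac{\mathrm{len}(\pi)}{\theta_j}\le\Delta_j(u,v)+\gamma\lambda_j|\mathcal R|+\frac12\varepsilon\lambda_jH.$$
Now apply (7.2) and (7.3). ∎

*Proof of Lemma 6.2.* By Jensen's inequality and Lemmas 7.1 and 7.2,
$$\begin{aligned}
\mathbb E\max_\pi\Big[V_\pi(X_j)-\mathrm{fee}(\pi)-\frac{\mathrm{len}(\pi)}{\theta_j}\Big]
&\le\frac1{\theta_j}\ln\sum_\pi e^{-\mathrm{len}(\pi)}\,\mathbb Ee^{\theta_j[V_\pi(X_j)-\mathrm{fee}(\pi)]}\\
&\le Z_j(\sigma)+\frac{\varepsilon\lambda_j}4 ,
\end{aligned}$$
where $\pi$ ranges over trivial and tidy plans. By Lemma 7.3, the left side is at least $F_j(\sigma)-\lambda_j(\gamma|\mathcal R|+3\varepsilon/4)-\Delta_j(u,v)$. This completes the induction. ∎

## 8. A PTAS for the expected completion time

In this section implicit constants are absolute, and the network has $m$ edges.

*Proof of Theorem 1.4.* We may assume $\delta\le1$. Let $\rho$ be a sufficiently small constant multiple of $\delta$.

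*Continuous distributions.* Discretize with $\eta=\rho/m$ and $y=\infty$, obtaining tails $\tilde G_e\le G_e$. Then $\sum_e\int(G_e-\tilde G_e)\le\rho\,\mathbb ET$, and $G_e^{1+\delta}-\tilde G_e^{1+\delta}\le2(G_e-\tilde G_e)$. By monotone coupling, $\mathbb ET^{(\delta)}$ drops by at most $2\rho\,\mathbb ET$, and $\mathbb ET$ does not increase. So we may assume that all distributions are finite.

*Large lengths.* Let $A\ge0$ be least with $\sum_e\Pr[X_e>A]\le\rho$. Let $T'$ be the completion time with all lengths capped at $A$, and put $\Lambda=\sum_e\mathbb E(X_e-A)_+$. Clearly $\mathbb ET^{(\delta)}\le\mathbb ET'^{(\delta)}+\Lambda$.

Let $T_{-e}$ be the completion time with $X_e$ set to $0$. When $e$ is the only edge longer than $A$, we have $T\ge X_e$ and $T'\le A+T_{-e}$, so
$$T-T'\ge(X_e-A)-T_{-e}.$$
Always $T\ge T'$, and $T_{-e}\le T$ is independent of $X_e$. Taking expectations gives $\mathbb ET-\mathbb ET'\ge(1-\rho)\Lambda-\rho\,\mathbb ET$. Hence
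$$(1-2\rho)(\mathbb ET'+\Lambda)\le\mathbb ET.$$
It therefore suffices to compute $Z'$ with
$$\mathbb ET'^{(\delta)}-O(\rho)\,\mathbb ET\le Z'\le\mathbb ET',\tag{8.1}$$
and to output $(1-2\rho)(Z'+\Lambda)$.

If $A=0$, take $Z'=0$. Otherwise rescale so that $A=1$. Minimality of $A$ gives $\sum_e\Pr[X_e\ge1]>\rho$, so $\mathbb ET\ge1-e^{-\rho}\ge\rho/2$.

*A standard network.* Choose $\varepsilon$ as in Section 2, with $\varepsilon\le\rho^2$, $6\varepsilon\le\delta$ and $(1-2\varepsilon)\varepsilon^{12\varepsilon}\ge1-\rho$. Consider an edge whose capped length has tail $G$. Call a support point $x$ *retained* if $x\ge\varepsilon/m$ and $G(x)\ge\varepsilon/m$.

Replace the edge by one of length $0$, and go through the retained points in decreasing order. At $x$, let $h$ be the least power of two with $2^{-h}\le\varepsilon G(x)$. Add parallel edges of value $x$ and cost $h$ until the probability that some edge added so far is open is at least $(1-\varepsilon)G(x)$. This probability never exceeds $G(x)$.

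We have $h<2\log(1/(\varepsilon G(x)))$, so polynomially many edges are added. The result is a standard network with $n$ polynomial in the input size, and $M\le\mathbb ET'$.

To bound $M^-$, fix a retained $x$. Among the new edges of value at least $x$, ignore those whose value $x'$ has $G(x')\le\varepsilon G(x)$. One of the others is open with probability at least $(1-2\varepsilon)G(x)$, and their costs are at most $2\log(1/(\varepsilon^2G(x)))$. After each probability is multiplied by $\exp(-2\varepsilon h)$, one of them is still open with probability at least
$$(1-2\varepsilon)G(x)\,(\varepsilon^2G(x))^{6\varepsilon}\ge(1-\rho)G(x)^{1+\delta}.$$

So the longest of the parallel edges stochastically dominates the following variable: draw a length with tail $G^{1+\delta}$, replace it by $0$ if it is not retained, and then replace it by $0$ with independent probability $\rho$. The first replacement lowers each mean by at most $2\varepsilon/m$. The second loses at most a factor $1-\rho$ in expected completion time, as one sees by fixing an optimal path beforehand. Thus
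$$M^-\ge(1-\rho)\big(\mathbb ET'^{(\delta)}-2\varepsilon\big).$$
Since $\varepsilon\le\rho^2\le2\rho\,\mathbb ET$, Theorem 2.1 gives (8.1). ∎

*Proof of Theorem 1.3.* Let $\alpha=1-\varepsilon$ and $\omega=\alpha^{1/K}<1$. Choose $\delta\le\varepsilon$ so small that $z=\delta/(1-\omega)$ satisfies $z\le1$ and $K^{-z}\ge1-\varepsilon$. For a $K$-regular tail,
$$G(\alpha x)^{1+\delta}\ge G(x)^{1+\delta-z}\big(G(x)^\omega/K\big)^z=K^{-z}G(x)\ge(1-\varepsilon)G(x).$$
Hence a length with tail $G_e^{1+\delta}$ stochastically dominates $(1-\varepsilon)X_e$, set to $0$ with independent probability $\varepsilon$. It follows that $\mathbb ET^{(\delta)}\ge(1-\varepsilon)^2\,\mathbb ET$. Theorem 1.4 now gives $(1-3\varepsilon)\mathbb ET\le Z\le\mathbb ET$, and we rescale $\varepsilon$. ∎

## 9. Deadline probabilities

*Proof of Corollary 1.5.* Cap all lengths at $2x$. This preserves $K$-regularity and both probabilities in the statement. An edge off a longest path has $T=T_{-e}$, and an edge on it has $T-T_{-e}\le X_e\le2x$. The Efron–Stein inequality [Boucheron, Lugosi and Massart (2013), Theorem 3.1] therefore gives
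$$\operatorname{Var}T\le\sum_e\mathbb E(T-T_{-e})^2\le2x\,\mathbb ET .$$

Compute $Z$ with $Z\le\mathbb ET\le2Z$. If $Z\ge8x/\varepsilon$, Chebyshev's inequality gives $\Pr[T\le2x]\le8x/\mathbb ET\le\varepsilon$, and we output $0$.

Otherwise, consider $f(y)=\mathbb E\max(T,y)$ for $y\le2x$. This is the expected completion time after adding an edge of constant length $y$ from $s$ to $t$, and it is at most $18x/\varepsilon$. By Theorem 1.3 we can compute it within $\varepsilon^2x/2$. We can thus compute, within $\varepsilon$, the quotient
$$\frac{f((1+\varepsilon)x)-f(x)}{\varepsilon x}=\frac1{\varepsilon x}\int_x^{(1+\varepsilon)x}\Pr[T\le y]\,dy .$$
It lies between $\Pr[T\le x]$ and $\Pr[T\le(1+\varepsilon)x]$. ∎

## References

Alexander, K. S. (1993). A note on some rates of convergence in first-passage percolation. *Ann. Appl. Probab.* 3.

Alon, N., Yuster, R. and Zwick, U. (1995). Color-coding. *J. ACM* 42.

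Ando, E. (2019). The distribution function of the longest path length in constant treewidth DAGs with random edge length. arXiv:1910.09791.

Ando, E. (2026). The complexity of computing path length distributions with edges i.i.d. random via local uniformity. arXiv:2607.10195.

Barlow, R. E. and Proschan, F. (1975). *Statistical Theory of Reliability and Life Testing.* Holt, Rinehart and Winston.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities.* Oxford Univ. Press.

Carter, J. L. and Wegman, M. N. (1979). Universal classes of hash functions. *J. Comput. System Sci.* 18.

Cohen, L., Shimony, S. E. and Weiss, G. (2015). Estimating the probability of meeting a deadline in hierarchical plans. *Proc. IJCAI.* arXiv:1503.01327.

Dodin, B. (1985). Bounding the project completion time distribution in PERT networks. *Oper. Res.* 33.

Fulkerson, D. R. (1962). Expected critical path lengths in PERT networks. *Oper. Res.* 10.

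Gopalan, P., Meka, R. and Reingold, O. (2013). DNF sparsification and a faster deterministic counting algorithm. *Comput. Complexity* 22.

Hagstrom, J. N. (1988). Computational complexity of PERT problems. *Networks* 18.

Kleindorfer, G. B. (1971). Bounding distributions for a stochastic acyclic network. *Oper. Res.* 19.

Lovett, S., Wu, K. and Zhang, J. (2020). Decision list compression by mild random restrictions. *Proc. STOC.* arXiv:1909.10658.

Luby, M. and Veličković, B. (1996). On deterministic approximation of DNF. *Algorithmica* 16.

Malcolm, D. G., Roseboom, J. H., Clark, C. E. and Fazar, W. (1959). Application of a technique for research and development program evaluation. *Oper. Res.* 7.

Maurey, B. (1991). Some deviation inequalities. *Geom. Funct. Anal.* 1.

Meka, R. (2015). A polynomial time approximation scheme for computing the supremum of Gaussian processes. *Ann. Appl. Probab.* 25.

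Möhring, R. H. (2001). Scheduling under uncertainty: Bounding the makespan distribution. In *Computational Discrete Mathematics.* Springer.

Naor, M., Schulman, L. J. and Srinivasan, A. (1995). Splitters and near-optimal derandomization. *Proc. FOCS.*

Van Slyke, R. M. (1963). Monte Carlo methods and the PERT problem. *Oper. Res.* 11.
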